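# Exact Three-body Contact Dynamics and Efimov Ramsey Shift in the Dilute Unitary Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-body correlations in a Bose gas quenched to unitarity have been probed by Ramsey interferometry, but theory has described only their initial growth and their steady state. Here we calculate the three-body contact of a thermal gas at all times, exactly at leading order in density, for any trimer energy and any non-zero loss strength. We also obtain the Ramsey signal at first order in density, and the long-time form of its Efimov-dependent part at second order. These show that the precession rate on resonance is not proportional to the contact, as had been proposed. Instead, it contains a two-body transient and a term that measures the Efimov scattering phase. The latter oscillates log-periodically with temperature, seven times more strongly than the proposed relation implies, and a quarter of a period out of phase with it.

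---

How quickly correlations form is a basic question about any strongly interacting system. Ultracold gases offer a clean setting for it, since they can be switched abruptly from weak interactions to the unitary regime, where the scattering length $a$ is infinite. Their short-range pair correlations are summarised by the two-body contact density $C_2$ [1]. For bosons, the Efimov effect [2] adds the three-body contact density $C_3$ [3,4]. It also adds two parameters [5]: the binding energy $E_*$ of a reference trimer, and the inelasticity $\eta$.

Fletcher *et al.* [6] probed these correlations in a thermal gas with two spin states, of which only $\uparrow$ interacts. They converted the Ramsey precession rate $\Omega$ into contacts using

$$
\Omega=\frac{\hbar}{4\pi m}\left(\frac{C_2}{na}+\frac{5.0\,\pi^2C_3}{n}\right),\tag{1}
$$

where $m$ is the atom mass and $n$ the $\uparrow$ density. The inferred $C_3$ rose after a delay, and its dynamics was left as an open problem.

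The steady value of $C_3$ in a dilute gas is known [7–9]. Its early growth was found numerically to be quadratic in time, with a fitted log-periodic modulation [10]. The thermal version of that model contains no temperature and is restricted to short times [11], while cumulant calculations have addressed condensates [12]. Virial methods have been applied to quenches at the two-body level [13], and the build-up of $C_2$ has been resolved at a narrow resonance [14]. To our knowledge, the evolution of $C_3$ to its steady value has not been calculated, and Eq. (1) has not been tested against a solution of the three-body dynamics.

Here we do both, within the zero-range model. We consider a uniform ideal gas at temperature $T$, quenched to $a=\infty$ by an instantaneous pulse. We expand in $n\lambda^3$, where $\lambda$ is the thermal wavelength, and keep the full dependence on $t/t_\lambda$, where $t_\lambda=\hbar/k_{\rm B}T$. Long-time limits refer to the coefficients of this expansion, and so describe the window $t_\lambda\ll t\ll t_\lambda/(n\lambda^3)$. All derivations are given in the Supplementary Materials.

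Let $s=1.00624$ be Efimov's constant, $q=e^{-\pi s}$, and $\theta=\arctan(t_\lambda/t)$. For all $t>0$, $E_*$ and $\eta>0$, the contact at order $n^3$ is

$$
C_3(t)=C_*\,e^{s\theta}\sin^2\theta\sum_{M=1}^\infty c_M\cos^{2M}\!\theta\;|\Phi_M(t)|^2,\tag{2}
$$

where $C_*=3\sqrt3\,s(1-q^2)n^3\lambda^4=5.22\,n^3\lambda^4$. With $b_M=M+1+is/2$, the coefficients are the pure numbers

$$
c_M=\sum_{N=1}^M\frac{w_N|\Gamma(b_M)|^2}{(M-N)!\,(M+N)!},\qquad
w_N=\frac1Z\,\frac{N(N+2\epsilon_N)}{(N^2+s^2/4)^2}.\tag{3}
$$

Here $\epsilon_N=0,1,-1$ for $N\equiv0,1,2\pmod 3$, and $Z=2.313$ is fixed by $\sum_N w_N=1$. The three-body parameters enter only through

$$
\Phi_M=\sum_{j=0}^\infty e^{-2j\eta}\Big(\frac{iE_*t}{\hbar}\Big)^{ijs}\frac{\Gamma(b_M)}{\Gamma(b_M+ijs)}\,
{}_2F_1\big(b_M^*,\,ijs;\,b_M+ijs;\,e^{i\theta}\cos\theta\big).\tag{4}
$$

Both series converge geometrically. The index $j$ counts reflections of the three-body wave from short distances, and the $j=0$ term equals 1.

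Equation (2) connects the two regimes studied previously. For $t\ll t_\lambda$ it gives $C_3\simeq352\,n^3(\hbar t/m)^2|\Phi_1|^2$, with ${}_2F_1$ replaced by 1. Removing the thermal bunching factor $3!$ and using the units of Ref. [10], the coefficient becomes $1.02\,|\Phi_1|^2$, consistent with the envelope $0.55$–$2.25$ fitted there. For $t\to\infty$,

$$
C_3\to C_*\int_0^\infty\frac{dE}{k_{\rm B}T}\,\frac{e^{-E/k_{\rm B}T}}{|1-q\varrho(E)|^2},\qquad
\varrho(E)=e^{-2\eta}\Big(\frac{E_*}{E}\Big)^{is},\tag{5}
$$

which reproduces the stationary results of Refs. [7,8].

For complete absorption ($\eta\to\infty$), every $\Phi_M=1$ and Eq. (2) is a parameter-free curve. It gives $C_3/C_*=0.23$, $0.50$ and $0.75$ at $t/t_\lambda=1/2$, $1$ and $2$. The final approach is algebraic:

$$
\frac{C_3}{C_*}=1-\Big(\frac\pi Z-s\Big)\frac{t_\lambda}{t}+o\Big(\frac{t_\lambda}{t}\Big),\qquad \frac\pi Z-s=0.352.\tag{6}
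$$

For any $\eta$, this curve is a lower bound on $C_3(t)$ averaged over one period of $\ln E_*$, because the terms of Eq. (4) are distinct Fourier harmonics. At the 370 nK of Ref. [6], $2t_\lambda=41\ \mu$s. The averaged dilute-gas contact has therefore reached at least $0.75\,C_*$ at a time when the contact inferred there was still consistent with zero.

We now turn to what the interferometer measures. We write the transverse spin, normalised to its initial value, as $S=|S|e^{-i\varphi}$, so that $\Omega=\dot\varphi$ is positive for weak repulsion. According to Eq. (1), $\Omega$ has no term linear in $n$ at unitarity. We instead find

$$
\Omega^{(1)}(t)=-8\sqrt2\,\frac{\hbar n\lambda}{m}\sqrt{\cos\theta}\,\sin\frac\theta2 .\tag{7}
$$

This begins with the $t^{3/2}$ phase growth familiar from impurity problems [15], and decays only as $1/t$. At 370 nK and $t=90\ \mu$s it equals $-0.05\times8\pi\hbar n\lambda/m$. A field offset of 0.03 G, the uncertainty of the resonance position in Ref. [6], produces a stationary shift of similar size.

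Three-body parameters first enter $\ln S$ at order $n^2$. We define $S_{\rm E}$ as this term minus its value at $\eta=\infty$, so that $S_{\rm E}$ contains all the dependence on $E_*$ and $\eta$. It grows linearly at long times:

$$
\lim_{t\to\infty}\frac{S_{\rm E}}{t}=9\sqrt3\,h(1-q^2)\frac{\hbar n^2\lambda^4}{m}\sum_{j=1}^\infty q^{j-1}e^{-2j\eta}\,\Gamma(1-ijs)\Big(\frac{E_*}{k_{\rm B}T}\Big)^{ijs},\tag{8}
$$

where $h=0.780$ is given in Eq. (S6). The first term is accurate to 1.3% of its amplitude. It gives the mean precession rate

$$
\Omega_{\rm E}\simeq-6.29\,e^{-2\eta}\,\frac{\hbar n^2\lambda^4}{m}\sin\Theta,\qquad
\Theta=s\ln\frac{E_*}{k_{\rm B}T}+0.301 .\tag{9}
$$

In the same units, the rate of change of $\ln|S|$ contains $+6.29\,e^{-2\eta}\cos\Theta$. A related Efimov dependence was found by Nishida for the self-energy of a single fast atom [16].

By comparison, inserting Eq. (5) into Eq. (1) gives the modulation $+0.90\,e^{-2\eta}\cos\Theta$. This is seven times smaller than Eq. (9) and in quadrature with it. Hence Eq. (1) fails at order $n^2$, and no change of its numerical coefficient can repair it. The reason is that the contact measures the *derivative* of the three-body scattering phase with respect to $\ln E_*$. The interferometer, whose reference arm leaves one atom free, measures the scattering amplitude itself.

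This suggests a way to isolate Efimov physics. In a comparison of two temperatures at equal $n\lambda^3$, $t/t_\lambda$ and pulse area, all scale-invariant contributions cancel, and the leading difference is that of $S_{\rm E}$. A factor of five in $T$ changes $\Theta$ by 1.6 rad. For $^{39}$K, with $\eta\approx0.27$ [17], the amplitude in Eq. (9) is $3.7\,\hbar n^2\lambda^4/m$. Effective-range shifts, which start at first order in $n$, would have to be separated by their density dependence. The contact itself can be followed through the loss rate, $\dot n=-3(1-e^{-4\eta})\hbar C_3/(ms)$.

We have not evaluated the scale-invariant part of $\Omega$ at order $n^2$, nor bounded higher orders. The data of Ref. [6] extend beyond the dilute window and involve finite pulses, so we do not attempt to fit them. Calculating these remaining contributions would allow a quantitative reanalysis of that experiment.

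---

# Supplementary Materials

We set $\hbar=m=1$ and write $\beta=t_\lambda$, so that $\lambda^2=2\pi\beta$. The symbol $c$ denotes positive constants that depend at most on $\eta$. Quoted decimals are direct evaluations of the stated formulas.

## REDUCTION TO A THREE-BODY PROBLEM

### Expansion in density

A pulse that transfers a fraction $f$ of the atoms acts as a beam splitter,

$$
\hat a_{k\uparrow}=\sqrt f\,\hat b_k+\sqrt{1-f}\,\hat v_k,\qquad
\hat a_{k\downarrow}=\sqrt{1-f}\,\hat b_k-\sqrt f\,\hat v_k,\tag{S1}
$$

where the modes $\hat b_k$ are thermal and the modes $\hat v_k$ are empty. The $\uparrow$ gas is thus in a Gaussian state, and it evolves independently of the $\downarrow$ atoms.

To leading order, its $\mathcal N$-atom density matrix is $(n\lambda^3)^{\mathcal N}e^{-\beta H_0}$ on symmetric states, with $H_0$ the kinetic energy. The centre-of-mass trace in a volume $V$ gives $\mathcal N^{3/2}V/\lambda^3$. Both $C_3$ and $S_{\rm E}$ vanish for $\mathcal N<3$, so their leading terms come from $\mathcal N=3$ with no subtractions.

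### The Efimov channel

We use the Jacobi vectors $(\mathbf r_2-\mathbf r_1)/\sqrt2$ and $(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt6$, with lengths $R\sin\alpha$ and $R\cos\alpha$. When each pair is either free or unitary, the relative motion separates into channels [2,18]. In each, the wavefunction is $F(R)/R^2$ times a hyperangular function, the norm is $\int R\,dR\,|F|^2$, and

$$
H_\sigma=-\tfrac12\left(\partial_R^2+R^{-1}\partial_R-\sigma^2/R^2\right).\tag{S2}
$$

Free channels of zero total angular momentum have $\sigma=2N$, with $N\ge1$. Three unitary bosons have a single imaginary channel, $\sigma=is$, where $s\cosh(\pi s/2)=(8/\sqrt3)\sinh(\pi s/6)$. Its normalised hyperangular function is

$$
\chi\propto(1+P+P^2)\,\frac{\sinh[s(\pi/2-\alpha)]}{\sin2\alpha},
$$

where $P$ is a cyclic permutation. Only this channel needs a three-body boundary condition [5]:

$$
F\underset{R\to0}{\simeq}A\,(R^{-is}-\gamma R^{is}),\qquad
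\gamma=e^{-2\eta}\,\frac{\Gamma(1-is)}{\Gamma(1+is)}\Big(\frac{E_*}{2}\Big)^{is}.\tag{S3}
$$

A wave $A_-R^{-is}+A_+R^{is}$ carries an outward flux $s(|A_+|^2-|A_-|^2)$. The triple is therefore lost at the rate $s(1-e^{-4\eta})|A|^2$, and the evolution never increases the norm.

We define the contact of the triple as $s^2|A|^2$. For $\eta=0$ this is the standard definition $-\partial E/\partial\ln E_*$ [3,4]. For $\eta>0$ it fixes our convention and gives the loss rate quoted in the main text.

### Hyperangular weights

Let $\Pi_N$ project on the free level $\sigma=2N$, and let $Q$ project on the $s$-wave of the pair $(1,2)$. These projectors commute. At zero total angular momentum, each level contains one normalised $s$-wave harmonic, $Y_N\propto\sin2N\alpha/\sin2\alpha$. Since

$$
\int_0^{\pi/2}\sinh[s(\pi/2-\alpha)]\sin2N\alpha\,d\alpha=\frac{2N\sinh(\pi s/2)}{4N^2+s^2},\tag{S4}
$$

we have $\Pi_N\chi\propto N(N^2+s^2/4)^{-1}(1+P+P^2)Y_N$.

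By uniqueness, $QPY_N$ is a multiple of $Y_N$. We find the multiple by setting $\alpha=0$, where the permuted hyperangle is $\pi/3$. It is $Y_N(\pi/3)/Y_N(0)=\epsilon_N/N$, and the same holds for $P^2$. Hence

$$
Q(1+P+P^2)Y_N=\Big(1+\frac{2\epsilon_N}N\Big)Y_N,\qquad
\|(1+P+P^2)Y_N\|^2=3\Big(1+\frac{2\epsilon_N}N\Big).\tag{S5}
$$

The second relation shows that $\|\Pi_N\chi\|^2$ is the weight $w_N$ of Eq. (3). Together, the two show that a fraction $(1+2\epsilon_N/N)/3$ of this weight lies in the pair $s$-wave. Therefore

$$
h\equiv\langle\chi|2Q-1|\chi\rangle=\frac{2}{3Z}\sum_{N\ge1}\frac{(N+2\epsilon_N)^2}{(N^2+s^2/4)^2}-1=0.780 .\tag{S6}
$$

The sum equals 6.176. The first weights are $w_{1,2,3,4}=0.826,\,0,\,0.045,\,0.039$, and the first coefficients are $c_{1,2,3,4}=0.352,\,0.499,\,0.579,\,0.630$.

### Decomposition of the thermal state

The kernel of $e^{-\beta H_{2N}}$ is $\beta^{-1}e^{-(R^2+R'^2)/2\beta}I_{2N}(RR'/\beta)$. Expanding the Bessel function gives

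$$
e^{-\beta H_{2N}}=\sum_{M\ge N}|e_{NM}\rangle\langle e_{NM}|,\qquad
e_{NM}(R)=\frac{(R^2/2\beta)^Me^{-R^2/2\beta}}{\sqrt{\beta\,(M-N)!\,(M+N)!}} .\tag{S7}
$$

Let $A_{NM}(t)$ be the amplitude in Eq. (S3) that develops from the initial function $e_{NM}$. Then

$$
C_3(t)=3\sqrt3\,n^3\lambda^6s^2\sum_Nw_N\sum_{M\ge N}|A_{NM}(t)|^2.\tag{S8}
$$

## CALCULATION OF THE THREE-BODY CONTACT

We first solve for the amplitude with an arbitrary initial function $F_0$. We then perform the thermal sum, and finally take the long-time limit.

### (1) Amplitude at short distances

Put $\tau=it$ and Laplace transform in $\tau$, with conjugate variable $p=\kappa^2/2$ and ${\rm Im}\,p<0$. The transformed wavefunction obeys $(H_{is}+p)\tilde F=F_0$. We multiply by $K_{is}(\kappa R)$ and integrate by parts, using Eq. (S3) and

$$
2K_{is}(x)\underset{x\to0}{\simeq}\Gamma(is)(x/2)^{-is}+\Gamma(-is)(x/2)^{is}.
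$$

Only the Wronskian at $R=0$ remains, and it gives

$$
\tilde A(p)=\frac{\tilde A^\infty(p)}{1-e^{-2\eta}(E_*/p)^{is}},\qquad
\tilde A^\infty(p)=\frac{2(\kappa/2)^{-is}}{\Gamma(1-is)}\int_0^\infty R\,dR\,K_{is}(\kappa R)F_0(R).\tag{S9}
$$

The superscript $\infty$ denotes complete absorption. The denominator has the multiple-reflection form familiar from stationary scattering [5,7], and its zeros at $\eta=0$ identify $E_*$ as a trimer energy.

The representation $2(\kappa/2)^{-is}K_{is}(\kappa R)=\int_0^\infty d\tau\,\tau^{-1}(2\tau/R)^{is}e^{-R^2/2\tau-p\tau}$ inverts the transform:

$$
A^\infty=\frac{(2\tau)^{is}}{\tau\,\Gamma(1-is)}\int_0^\infty dR\,R^{1-is}e^{-R^2/2\tau}F_0(R).\tag{S10}
$$

For ${\rm Im}\,p<0$ we have $|(E_*/p)^{is}|\le1$, so the denominator in Eq. (S9) can be expanded geometrically. Inverting term by term, for $A^\infty(0)=0$, gives

$$
A(t)=\int_0^tW(t-t')\,\dot A^\infty(t')\,dt',\qquad
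W(t)=\sum_{j\ge0}e^{-2j\eta}\frac{(iE_*t)^{ijs}}{\Gamma(1+ijs)}.\tag{S11}
$$

Since $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$, the $j$th term has modulus at most $e^{-2j\eta}$ for $0\le\arg t\le\pi/2$. Both $W$ and $tW'$ are therefore bounded in this sector.

### (2) Thermal sum

Define $u=\tau/(\tau+\beta)=e^{i\theta}\cos\theta$. For $F_0=e_{NM}$, Eq. (S10) gives

$$
A^\infty_{NM}=\frac{(2\tau)^{is}(2\beta u)^{-is/2}\,\beta\,u^{M+1}\,\Gamma(b_M^*)}{\tau\,\Gamma(1-is)\sqrt{\beta\,(M-N)!\,(M+N)!}} .\tag{S12}
$$

Using $|\tau^{is}|^2=q$, $|u^{-is/2}|^2=e^{s\theta}$ and $\beta\cos\theta/t=\sin\theta$, we obtain

$$
|A^\infty_{NM}|^2=\frac{1-q^2}{s\lambda^2}\,e^{s\theta}\sin^2\theta\,\cos^{2M}\!\theta\;\frac{|\Gamma(b_M)|^2}{(M-N)!\,(M+N)!}.\tag{S13}
$$

The time dependence of Eq. (S12) is $\tau^{b_M-1}(\tau+\beta)^{-b_M^*}$, independent of $N$. Setting $t'=t(1-\xi)$ in Eq. (S11) therefore gives $A_{NM}=\Phi_MA^\infty_{NM}$, with

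$$
\Phi_M=-\int_0^1W(t\xi)\,g'(\xi)\,d\xi,\qquad g(\xi)=(1-\xi)^{b_M-1}(1-u\xi)^{-b_M^*}.\tag{S14}
$$

For ${\rm Re}\,\mu>0$, integration by parts and Euler's integral give

$$
-\int_0^1\frac{\xi^\mu g'(\xi)\,d\xi}{\Gamma(1+\mu)}=\frac{\Gamma(b_M)}{\Gamma(b_M+\mu)}\,{}_2F_1(b_M^*,\mu;b_M+\mu;u).\tag{S15}
$$

Both sides are analytic for ${\rm Re}\,\mu>-1$, so the identity also holds at $\mu=ijs$. This gives Eq. (4). Inserting Eq. (S13) into Eq. (S8) gives Eqs. (2) and (3). The short-time law is the $M=1$ term at $\theta\to\pi/2$.

### (3) Long-time limit

We first examine $c_M$. It can be written as $c_M=G_M\sum_Nw_NB_{MN}$, where

$$
G_M=\prod_{k>M}\Big(1+\frac{s^2}{4k^2}\Big)^{-1}=1-O(1/M),\qquad
B_{MN}=\frac{M!^2}{(M-N)!\,(M+N)!},
$$

and $B_{MN}=0$ for $N>M$. We have $0\le1-B_{MN}\le\min(1,N^2/M)$, and $B_{MN}\to e^{-x^2}$ for $N=x\sqrt M$. Since $w_N=1/(ZN^2)+O(N^{-3})$, it follows that $0<c_M\le1$ and

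$$
\sqrt M\,(1-c_M)\to\frac1Z\int_0^\infty\frac{1-e^{-x^2}}{x^2}\,dx=\frac{\sqrt\pi}{Z}.\tag{S16}
$$

As $\theta\to0$, $\sin^2\theta\sum_MM^{-1/2}\cos^{2M}\theta\simeq\sqrt\pi\,\theta$. Combining this with $e^{s\theta}\simeq1+s\theta$ gives Eq. (6).

For finite $\eta$, we deform the contour in Eq. (S14) to the arc $(1-\xi)/(1-u\xi)=e^{-y}$, with $y\ge0$. This arc lies in the first quadrant, while the singularity at $1/u$ lies below the real axis. With $L=1+i(t/\beta)(1-e^{-y})$, on the arc

$$
\xi=\frac{L-1}{uL},\qquad 1-\xi=\frac{e^{-y}}{L},\qquad g=e^{-(M+is/2)y}L^{1-is}.\tag{S17}
$$

The bounds on $W$ imply $|W(t\xi)-W(t)|\le c/|L|$. Also $|dg/dy|\le c\,e^{-My}(M|L|+t/\beta)$, and $-\int dg=1$. Subtracting $W(t)$ inside the integral, we find

$$
|\Phi_M|\le c+c\int_0^\infty\frac{t\,e^{-My}}{\beta|L|}\,dy\le c\ln\Big(2+\frac{t}{\beta M}\Big).\tag{S18}
$$

In particular, Eq. (2) converges geometrically at each $t$.

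Now let $t\to\infty$ at fixed $E=M\beta/t^2$, and put $y=v/M$. Then $L\to1$, $g\to e^{-v}$ and $t\xi\to iv/E$, so

$$
\Phi_M\to\int_0^\infty e^{-v}\,W(iv/E)\,dv=\sum_{j\ge0}[q\varrho(E)]^j=\frac1{1-q\varrho(E)}.\tag{S19}
$$

Meanwhile, $\sin^2\theta\sum_M\cos^{2M}\theta$ becomes $\beta\int dE\,e^{-\beta E}$. For $t>\beta$, Eq. (S18) is at most $c\ln(2+1/\beta E)$. Dominated convergence then gives Eq. (5).

## CALCULATION OF THE RAMSEY SIGNAL

The $\downarrow$ modes evolve freely. By Eq. (S1), $\hat a_{k\downarrow}$ is a multiple of $\hat a_{k\uparrow}$ plus an operator that annihilates the initial state. The normalised coherence $\sum_k\langle\hat a^\dagger_{k\downarrow}(t)\hat a_{k\uparrow}(t)\rangle$ is therefore exactly

$$
S(t)=\frac1{nV}\sum_ke^{ik^2t/2}\,\langle\hat a^\dagger_{k\uparrow}(0)\,\hat a_{k\uparrow}(t)\rangle .\tag{S20}
$$

For $\mathcal N$ atoms, the summed operator is $\mathcal N e^{iH't}e^{-iHt}$, where $H'$ is the Hamiltonian with one atom made non-interacting. For $\mathcal N=3$, $H'$ has only one interacting pair and hence no loss. Recombination then enters solely through Eq. (S3).

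### (1) First order in density

Two atoms contribute

$$
S-1=2^{5/2}n\lambda^3\,{\rm Tr}\big[e^{-\tau_1H_0}(e^{-\tau_2H}-e^{-\tau_2H_0})\big],\qquad \tau_1=\beta-it,\quad\tau_2=it,\tag{S21}
$$

where the trace is over the relative $s$-wave. The reduced radial function obeys a Dirichlet condition for $H_0$ and a Neumann condition for $H$. With $\mathcal G_\tau(x)=e^{-x^2/2\tau}/\sqrt{2\pi\tau}$, the method of images gives the trace as

$$
2\int_0^\infty\!\!\int_0^\infty dr\,dr'\,[\mathcal G_{\tau_1}(r-r')-\mathcal G_{\tau_1}(r+r')]\,\mathcal G_{\tau_2}(r+r')=\frac{\vartheta-\sin\vartheta\cos\vartheta}{\pi},\tag{S22}
$$

where $\sin^2\vartheta=\tau_2/\beta$. The integral is elementary for positive $\tau_1$ and $\tau_2$, and is then continued analytically. Differentiating,

$$
\dot S=8\sqrt2\,i\,n\lambda\sqrt{\frac{it}{\beta-it}}=-8\sqrt2\,n\lambda\sqrt{\cos\theta}\;e^{-i\theta/2}.\tag{S23}
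$$

At this order $\Omega=-{\rm Im}\,\dot S$, which is Eq. (7).

### (2) Efimov term at second order

Let $\Delta U(t)$ be the hyperradial propagator of the Efimov channel minus its $\eta=\infty$ value. The reference Hamiltonian $H'$ has two families of channels at zero total angular momentum, with projectors $\Pi'_\sigma$:

- In the range of $Q$ they are $|\sigma\rangle\propto\cos\sigma\alpha/\sin2\alpha$, with $\sigma$ odd.
- In the range of $1-Q$ they are the free channels, with $\sigma$ even.

Equations (S7) and (S20) then give, at all times,

$$
S_{\rm E}=9\sqrt3\,n^2\lambda^6\sum_{N,\sigma}\langle\chi|\Pi_N\Pi'_\sigma|\chi\rangle\,\mathcal T_{N\sigma},\qquad
\mathcal T_{N\sigma}=\sum_{M\ge N}\big\langle e^{-iH_\sigma t}e_{NM}\big|\Delta U\,e_{NM}\big\rangle .\tag{S24}
$$

We first show that the limit $t\to\infty$ can be taken inside these sums, and then evaluate it.

*Angular sums.* The terms with even $\sigma$ are bounded by $\sum_Nw_N=1$. For odd $\sigma$ we use $|\langle\chi|Y_N\rangle|\le\sqrt{w_N}=O(1/N)$ and $\langle Y_N|\sigma\rangle=8N/[\pi(4N^2-\sigma^2)]$. These give

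$$
\sum_N|\langle\chi|Y_N\rangle\langle Y_N|\sigma\rangle|\le c\,\frac{\ln(1+\sigma)}{\sigma}.
$$

This sequence and $\langle\sigma|\chi\rangle$ are both square-summable. By the Cauchy–Schwarz inequality, the angular coefficients in Eq. (S24) are absolutely summable.

*Radial sum.* The function $\Delta U\,e_{NM}$ vanishes initially and has outgoing amplitude $-\gamma A_{NM}$ at the origin. By flux conservation, its squared norm is at most $s\int_0^t|A_{NM}|^2dt'$.

The factor relating $A$ to $A^\infty$ in Eq. (S9) is causal and bounded by $(1-e^{-2\eta})^{-1}$. Plancherel's theorem, Eq. (S13) and $dt=-\beta\,d\theta/\sin^2\theta$ thus give

$$
\|\Delta U\,e_{NM}\|^2\le c\int_\theta^{\pi/2}\cos^{2M}\theta'\,d\theta'\le\frac{c\cos^M\theta}{\sqrt M}.\tag{S25}
$$

In addition,

$$
\|e_{NM}\|^2=\frac{B_{MN}\,(2M)!}{2^{2M+1}M!^2}\le\frac1{2\sqrt{\pi M}},\tag{S26}
$$

with equality asymptotically as $M\to\infty$ at fixed $N$. Each term of $\mathcal T_{N\sigma}$ is therefore at most $cM^{-1/2}\cos^{M/2}\theta$. For $t>\beta$ these bounds sum to at most $ct/\beta$, uniformly in $N$ and $\sigma$. They also give a Gaussian majorant in the variable $X=\sqrt{2\beta M}/t$. It thus suffices to find the limit at fixed $N$, $\sigma$ and $X$.

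*Reflection amplitudes.* At energy $E=k^2/2$, we write the large-$R$ form of a stationary solution as

$$
\sqrt R\,F\propto e^{-ikR+i\pi/4}+\mathcal R\,e^{ikR-i\pi/4}.
$$

For a reference channel, $F=J_\sigma(kR)$ and $\mathcal R=e^{-i\pi\sigma}$. In the Efimov channel, Eq. (S3) selects $F=J_{-is}(kR)-\varrho J_{is}(kR)$, so

$$
\mathcal R=\frac{q-\varrho}{1-q\varrho},\qquad
\Delta\mathcal R\equiv\mathcal R-\mathcal R|_{\eta=\infty}=-(1-q^2)\sum_{j\ge1}q^{j-1}\varrho^j .\tag{S27}
$$

*Evaluation.* As $t\to\infty$, $\sqrt R\,e_{NM}$ becomes a Gaussian packet proportional to $e^{-(R-R_M)^2/\beta}$, centred at $R_M=Xt$. Its radial momenta have the distribution $(\lambda/2\pi)e^{-\beta k^2/2}$. By Eq. (S26), $\sum_M\|e_{NM}\|^2$ becomes $\int dR_M/\lambda$.

In each channel, we superpose stationary solutions with the amplitudes of the incoming half of this packet. The result solves the Schrödinger equation exactly. Its initial mismatch with that half vanishes in relative norm as $R_M\to\infty$, and cannot grow, because the evolution does not increase norms.

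At time $t$, components with speed $k>R_M/t$ have been reflected with amplitude $\mathcal R$. Slower components have not reached the origin and cancel in $\Delta U$. The initially outgoing half also cancels in $\Delta U$. Its overlap with the reflected wave carries the phase $e^{2ikR_M}$ and tends to zero. Hence

$$
\mathcal T_{N\sigma}\simeq\int_0^\infty\frac{dR_M}{2\pi}\int_{R_M/t}^\infty dk\,e^{-\beta k^2/2}e^{i\pi\sigma}\Delta\mathcal R
=\frac{t\,e^{i\pi\sigma}}{2\pi}\int_0^\infty dE\,e^{-\beta E}\Delta\mathcal R(E),\tag{S28}
$$

with an error $o(t)$. The angular sum is

$$
\sum_{N,\sigma}\langle\chi|\Pi_N\Pi'_\sigma|\chi\rangle e^{i\pi\sigma}=\langle\chi|1-2Q|\chi\rangle=-h.
$$

Finally, $\beta\int dE\,e^{-\beta E}\varrho^j=e^{-2j\eta}\Gamma(1-ijs)(\beta E_*)^{ijs}$, which yields Eq. (8). Equation (9) follows from $\Omega_{\rm E}=-{\rm Im}\,S_{\rm E}/t$ and $\Gamma(1-is)=0.518\,e^{0.301i}$.

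### (3) Comparison with the contact

The first harmonic of $|1-q\varrho|^{-2}$ in $\ln E_*$ is $2q\,{\rm Re}\,\varrho/(1-q^2e^{-4\eta})$. By Eq. (5), the first harmonic of the steady contact is therefore

$$
\frac{2q\,e^{-2\eta}|\Gamma(1-is)|}{1-q^2e^{-4\eta}}\;C_*\cos\Theta .\tag{S29}
$$

Multiplying by $5.0\,\pi/4n$, as Eq. (1) prescribes, gives $0.90\,e^{-2\eta}n^2\lambda^4\cos\Theta$. The first harmonic of the precession rate in Eq. (8) is exactly proportional to $\sin\Theta$. At order $n^2$, the precession rate therefore cannot equal a multiple of $C_3/n$ plus terms independent of $E_*$.
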